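\documentclass[reqno,english]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[colorlinks=true]{hyperref}
\usepackage{cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Sa}{\mathcal{S}_a}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\Po}{\mathcal{P}_{a,\mu}}

\begin{document}

\title[Direct minimization on $L^2$-Pohozaev manifolds]{Direct minimization on $L^2$-Pohozaev manifolds up to the extremal value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper is about the Schr\"odinger equation with prescribed mass
\begin{equation*}
\begin{cases}
-\Delta u=\lambda u+\mu|u|^{q-2}u+|u|^{2^*-2}u\quad\text{in }\bbr^N,\\
\|u\|_2^2=a,\quad u\in H^1(\bbr^N),
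\end{cases}
\end{equation*}
with $N\geq3$, $2<q<2+\frac4N$ and $2^*=\frac{2N}{N-2}$. Liu and Wu showed that it has a positive ground-state solution and a positive mountain-pass solution whenever $0<\mu\leq\mu_a^*$, where $\mu_a^*$ is the extremal value of the $L^2$-Pohozaev manifold. We give a short, self-contained proof of their theorem. A single direct minimization covers both solutions, all dimensions and the endpoint $\mu=\mu_a^*$. It needs no Palais--Smale sequences, no subcritical approximation and no asymptotic expansion of bubbles. The key step is to exchange the values of a weak limit and an Aubin--Talenti bubble on a small set, and to apply the Sobolev inequality to the discarded function. The same step shows that the infimum defining $\mu_a^*$ is achieved for every $N\geq3$.

\vspace{3mm}\noindent{\bf Keywords:} Normalized solution, Critical Sobolev exponent, Direct method, Pohozaev manifold, Extremal value.

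\vspace{3mm}\noindent{\bf AMS} Subject Classification 2010: 35B09; 35B33; 35J20.
\end{abstract}

\maketitle

\section{Introduction}
Schr\"odinger equations with two power nonlinearities arise in nonlinear optics and in the theory of Bose--Einstein condensates. Their Cauchy problem was studied systematically by Tao, Visan and Zhang \cite{TVZ}. We are interested in the model
\begin{equation*}
i\psi_t+\Delta\psi+\mu|\psi|^{q-2}\psi+|\psi|^{2^*-2}\psi=0\quad\text{in }\bbr\times\bbr^N,
\end{equation*}
where $N\geq3$, $2^*=\frac{2N}{N-2}$, $2<q<2+\frac4N$ and $\mu>0$. The flow preserves the mass, so one looks for standing waves $\psi=e^{-i\lambda t}u(x)$ of a given mass $a>0$. This leads to
\begin{equation}\label{eq}
\left\{\aligned&-\Delta u=\lambda u+\mu|u|^{q-2}u+|u|^{2^*-2}u\quad\text{in }\bbr^N,\\
&u\in\Sa:=\left\{u\in H^1(\bbr^N)\mid\|u\|_2^2=a\right\},\endaligned\right.
\end{equation}
in which $\lambda\in\bbr$ is unknown.

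\vskip0.12in

We first recall the variational setting. Weak solutions of \eqref{eq} are the critical points on $\Sa$ of
\begin{equation*}
\Psi_\mu(u)=\frac12\|\nabla u\|_2^2-\frac\mu q\|u\|_q^q-\frac1{2^*}\|u\|_{2^*}^{2^*}.
\end{equation*}
With $\gamma_q=\frac{N(q-2)}{2q}$, the $L^2$-Pohozaev manifold (see \cite{Jeanjean,BS}) is the set
\begin{equation*}
\Po=\left\{u\in\Sa\mid\|\nabla u\|_2^2=\mu\gamma_q\|u\|_q^q+\|u\|_{2^*}^{2^*}\right\}.
\end{equation*}
As in \cite{Soave1,Soave2}, we write $\Po^+$, $\Po^0$ and $\Po^-$ for the parts of $\Po$ on which
\begin{equation}\label{second}
2\|\nabla u\|_2^2-\mu q\gamma_q^2\|u\|_q^q-2^*\|u\|_{2^*}^{2^*}
\end{equation}
is positive, zero and negative, respectively, and we put $m^\pm(a,\mu)=\inf_{\Po^\pm}\Psi_\mu$. In the terminology of \cite{LW}, a solution $u$ of \eqref{eq} is a {\it ground-state solution} if $\Psi_\mu(u)=\inf_{\Po}\Psi_\mu$, and a {\it mountain-pass solution} if $\Psi_\mu(u)=m^-(a,\mu)$.

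\vskip0.12in

Soave \cite{Soave2} found a ground-state solution for small $\mu$ (see also \cite{JJLV}) and asked whether there is a second solution. Jeanjean and Le \cite{JL} answered this for $N\geq4$, and Wei and Wu \cite{WW1} for $N\geq3$. Together, these works give the following.
\begin{theorem}[\cite{Soave2,JL,WW1}]\label{thmold}
There is an explicit constant $\alpha_{N,q}>0$ such that \eqref{eq} has a positive ground-state solution and a positive mountain-pass solution whenever $0<\mu a^{\frac{q-q\gamma_q}{2}}<\alpha_{N,q}$.
\end{theorem}
Chen and Tang \cite{CT} gave another construction of the second solution, again under a smallness condition. Some restriction on $\mu$ is necessary, because \eqref{eq} has no positive solution when $\mu$ is large \cite{WW2}.

\vskip0.12in

Liu and Wu \cite{LW} enlarged the range in Theorem~\ref{thmold} up to and including
\begin{equation}\label{mustar}
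\mu^*_a=\frac{(2^*-2)(2-q\gamma_q)^{\frac{2-q\gamma_q}{2^*-2}}}{\gamma_q(2^*-q\gamma_q)^{\frac{2^*-q\gamma_q}{2^*-2}}}\inf_{u\in\Sa}\frac{\left(\|\nabla u\|_2^2\right)^{\frac{2^*-q\gamma_q}{2^*-2}}}{\|u\|_q^q\left(\|u\|_{2^*}^{2^*}\right)^{\frac{2-q\gamma_q}{2^*-2}}}.
\end{equation}
This is the threshold at which $\Po^0$ appears, an extremal value in the sense of Il'yasov \cite{Ilyasov}. The purpose of the present paper is to give a simple proof of their result, which reads as follows.
\begin{theorem}[{\cite[Theorem~1.4]{LW}}]\label{thm}
Let $N\geq3$, $2<q<2+\frac4N$, $a>0$ and $0<\mu\leq\mu_a^*$. Then \eqref{eq} has two distinct solutions $u_{a,\mu,\pm}\in\Po^\pm$, with multipliers $\lambda_{a,\mu,\pm}<0$. Both are real valued, positive, radially symmetric and strictly decreasing in $|x|$, and
\begin{equation*}
\Psi_\mu(u_{a,\mu,+})=m^+(a,\mu)=\inf_{\Po}\Psi_\mu,\qquad\Psi_\mu(u_{a,\mu,-})=m^-(a,\mu).
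\end{equation*}
Thus $u_{a,\mu,+}$ is a ground-state solution and $u_{a,\mu,-}$ is a mountain-pass solution.
\end{theorem}

\vskip0.12in

The only earlier proof known to us is the one in \cite{LW}, which has four separate existence arguments. For $\mu<\mu_a^*$, the ground state comes from Ekeland's principle. The second solution is a limit of solutions of Sobolev subcritical problems. Its compactness rests on the inequality $m^-(a,\mu)<m^+(a,\mu)+\frac1NS^{\frac N2}$, where $S$ is the Sobolev constant, and this inequality is obtained from the bubble expansions of \cite{WW1}. For $\mu=\mu_a^*$, each solution requires a further limit $\mu\uparrow\mu_a^*$. We replace all of this by one statement, in which neither $\mu$ nor the equation appears.
\begin{proposition}\label{propcomp}
Let $\{u_n\}\subset\Sa$ satisfy
\begin{equation*}
\left(\|\nabla u_n\|_2^2,\ \|u_n\|_q^q,\ \|u_n\|_{2^*}^{2^*}\right)\to(A,B,C)\in\bbr^3,\qquad B>0.
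\end{equation*}
Then there is a nonnegative, radial, nonincreasing function $w\in\Sa$ with
\begin{equation*}
\|\nabla w\|_2^2\leq A,\qquad\|w\|_q^q\geq B,\qquad\|w\|_{2^*}^{2^*}\geq C.
\end{equation*}
\end{proposition}
The two critical values of $\Psi_\mu$ along the mass-preserving dilations of a function are monotone in its three integrals. Hence Proposition~\ref{propcomp} produces minimizers for both, and we never have to prove that a minimizing sequence converges. These critical values also admit a first-order expansion, even at degenerate points, so the case $\mu=\mu_a^*$ needs no limiting procedure.

\vskip0.12in

The variational problem in \eqref{mustar} is monotone in the same sense. Liu and Wu report in \cite[Section~1]{LW} that they could solve it only for $N\geq7$. Proposition~\ref{propcomp} solves it in every dimension.
\begin{corollary}\label{cor}
For all $N\geq3$, $2<q<2+\frac4N$ and $a>0$, the infimum in \eqref{mustar} is achieved.
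\end{corollary}

\vskip0.12in

Several of our ingredients are borrowed. The fibering maps are those of Jeanjean \cite{Jeanjean}. The description of their critical points in terms of $\mu_a^*$ is from \cite{LW}, and so is the idea of excluding $\Po^0$ by a first variation and a comparison of two Euler--Lagrange equations. That a bubble costs less energy on top of a nonzero function goes back to Brezis and Nirenberg \cite{BN} and Tarantello \cite{Tarantello}. For \eqref{eq} this was exploited in \cite{WW1}, from which we also take the dilation that restores the mass. In those works the bubble is added to the function and the energy is expanded. We instead exchange the values of the two functions, using the classical lattice property of Sobolev spaces, so that there are no cross terms. Shibata's coupled rearrangement \cite{Shibata} merges two functions in a similar spirit, and Bieganowski and Mederski \cite{BM} use direct minimization for nonlinearities of at least mass-critical growth. To our knowledge, Proposition~\ref{propcomp} and the exchange argument behind it (Lemma~\ref{lemswap}) are new.

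\vskip0.12in

{\bf Notations.}\quad The space $H^1(\bbr^N)$ may consist of real or of complex valued functions. We denote by $\Rad$ the closed convex cone of its nonnegative, radial, nonincreasing elements. We set
\begin{equation*}
p=2^*,\qquad\sigma=q\gamma_q\in(0,2),\qquad\kappa=\frac{2-\sigma}{p-\sigma}\in(0,1),\qquad\theta=\frac{q-2}{p-2}=\frac\sigma p\in(0,1),
\end{equation*}
\begin{equation*}
M(u)=\|u\|_2^2,\qquad A(u)=\|\nabla u\|_2^2,\qquad B(u)=\|u\|_q^q,\qquad C(u)=\|u\|_p^p,
\end{equation*}
and we write $X(u)=(A(u),B(u),C(u))$ and $(u)_s=s^{\frac N2}u(sx)$. Triples are ordered by
\begin{equation*}
(A',B',C')\preceq(A,B,C)\quad\Longleftrightarrow\quad A'\leq A,\quad B'\geq B,\quad C'\geq C.
\end{equation*}
Apart from textbook material, the proofs use only the following four facts.
\begin{itemize}
\item[$(F_1)$] $S\,C(u)^{\frac2p}\leq A(u)$ for $u\in D^{1,2}(\bbr^N)$, with equality for the multiples and dilates of $(1+|x|^2)^{-\frac{N-2}2}$ \cite{Aubin,Talenti}.
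\item[$(F_2)$] For $u\in H^1(\bbr^N)$, the Schwarz symmetrization $u^*\in\Rad$ of $|u|$ has the same Lebesgue norms as $u$, and $A(u^*)\leq A(u)$ \cite{LL}.
\item[$(F_3)$] The radial subspace of $H^1(\bbr^N)$ embeds compactly into $L^q(\bbr^N)$ \cite{Strauss}.
\item[$(F_4)$] If $\{u_n\}$ is bounded in $L^p(\bbr^N)$ and $u_n\to u$ a.e., then $C(u_n)-C(u_n-u)\to C(u)$ \cite{BL}.
\end{itemize}
H\"older's inequality and $(F_1)$ give
\begin{equation}\label{GN}
B(u)\leq a^{1-\theta}C(u)^\theta\leq a^{1-\theta}\left(A(u)/S\right)^{\frac\sigma2}\quad\text{for }u\in\Sa.
\end{equation}

\section{Extremal values and fibering maps}\label{secfiber}
Fix $0<\mu\leq\mu_a^*$. For a triple $X=(A,B,C)\in(0,\infty)^3$ and $s>0$, let
\begin{equation*}
\Phi_X(s)=\frac A2s^2-\frac{\mu B}qs^\sigma-\frac Cps^p,
\end{equation*}
\begin{equation}\label{Lambda}
\rho(X)=\left(\frac{\kappa A}C\right)^{\frac1{p-2}},\qquad\Lambda(X)=\frac{(1-\kappa)A}{\gamma_qB}\left(\frac{\kappa A}C\right)^{\frac\kappa{1-\kappa}}.
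\end{equation}
When $X=X(u)$, we write $u$ in place of $X$ in these and similar symbols. Thus $\Phi_u(s)=\Psi_\mu((u)_s)$. Since $1-\kappa=\frac{p-2}{p-\sigma}$ and $\frac\kappa{1-\kappa}=\frac{2-\sigma}{p-2}$, the definition \eqref{mustar} says that $\mu_a^*=\inf_{\Sa}\Lambda$. Therefore
\begin{equation*}
X(u)\in\Omega:=\left\{X\in(0,\infty)^3\mid\Lambda(X)\geq\mu\right\}\quad\text{for all }u\in\Sa.
\end{equation*}

Differentiating $\Phi_X$, we find
\begin{equation*}
\Phi_X'(s)=\gamma_qBs^{\sigma-1}\left(\Lambda(X)\,h\Big(\frac s{\rho(X)}\Big)-\mu\right),\qquad h(t)=\frac{t^{2-\sigma}-\kappa t^{p-\sigma}}{1-\kappa}.
\end{equation*}
The function $h$ increases strictly from $0$ to $1$ on $(0,1]$ and decreases strictly to $-\infty$ on $[1,\infty)$. Let $h_+^{-1}$ and $h_-^{-1}$ be the inverses of these two branches, in this order. For $X\in\Omega$, the critical points of $\Phi_X$ are
\begin{equation*}
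t^\pm(X)=\rho(X)\,h_\pm^{-1}\left(\mu/\Lambda(X)\right).
\end{equation*}
They are continuous on $\Omega$, and they coincide exactly when $\Lambda(X)=\mu$. Moreover,
\begin{equation}\label{interval}
\left\{s>0\mid\Phi_X'(s)\geq0\right\}=\left[t^+(X),t^-(X)\right]\ni\rho(X).
\end{equation}
The critical values
\begin{equation*}
J^\pm(X)=\Phi_X\left(t^\pm(X)\right)
\end{equation*}
are therefore continuous on $\Omega$. Since $\Phi_X(0^+)=0$, \eqref{interval} gives $J^+<0$ and $J^+\leq J^-$.

\vskip0.12in

A function $u\in\Sa$ lies in $\Po$ if and only if $\Phi_u'(1)=0$. In that case \eqref{second} equals $(p-\sigma)(\kappa A(u)-C(u))$, which has the sign of $\rho(u)-1$. Consequently,
\begin{equation*}
\Po^\pm\cup\Po^0=\left\{u\in\Sa\mid t^\pm(u)=1\right\}.
\end{equation*}
From $\Phi_{(u)_s}(t)=\Phi_u(st)$ we get $t^\pm((u)_s)=t^\pm(u)/s$ and $J^\pm((u)_s)=J^\pm(u)$. It follows that
\begin{equation}\label{cpm}
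c^\pm:=\inf_{\Sa}J^\pm=\inf_{\Po^\pm\cup\Po^0}\Psi_\mu,\qquad c^+<0,\qquad c^+\leq c^-.
\end{equation}
We need two more properties of $J^\pm$.
\begin{lemma}\label{lemJ}
Let $X,Y\in\Omega$.
\begin{itemize}
\item[$(a)$] If $Y\preceq X$, then $J^\pm(Y)\leq J^\pm(X)$.
\item[$(b)$] Fix $X$ and let $t=t^\pm(X)$. As $Y\to X$ in $\Omega$,
\begin{equation*}
J^\pm(Y)=\Phi_Y(t)+o(|Y-X|).
\end{equation*}
\end{itemize}
\end{lemma}
\begin{proof}
$(a)$\quad We have $\Phi_Y\leq\Phi_X$ and $\Phi_Y'\leq\Phi_X'$. By \eqref{interval}, the second inequality gives $t^+(X)\leq t^+(Y)\leq t^-(Y)\leq t^-(X)$. Since $\Phi_Y$ decreases on $(0,t^+(Y)]$ and $\Phi_X$ increases on $[t^+(X),t^-(X)]$,
\begin{align*}
J^+(Y)&\leq\Phi_Y(t^+(X))\leq\Phi_X(t^+(X))=J^+(X),\\
J^-(Y)&\leq\Phi_X(t^-(Y))\leq\Phi_X(t^-(X))=J^-(X).
\end{align*}

$(b)$\quad Let $\tau=t^\pm(Y)$, so that $\tau\to t$. Uniformly near $t$ we have $\Phi_Y'-\Phi_X'=O(|Y-X|)$. In particular, $\Phi_X'(\tau)=O(|Y-X|)$. The function $\Phi_X'$ is real analytic, so it is monotone on a small interval on each side of its zero $t$. Hence, for $s$ between $t$ and $\tau$, we have $|\Phi_X'(s)|\leq|\Phi_X'(\tau)|$ and thus $\Phi_Y'(s)=O(|Y-X|)$. Integration gives $\Phi_Y(\tau)-\Phi_Y(t)=O(|\tau-t|\,|Y-X|)=o(|Y-X|)$.
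\end{proof}

\section{The recovery of compactness}
In this section we prove Proposition~\ref{propcomp}. The following lemma says that a bubble can be absorbed by any nonzero function, at no cost in any of the integrals.
\begin{lemma}\label{lemswap}
Let $u\in\Rad$ with $0<M(u)\leq a$, and let $\beta\geq0$. Then there is $w\in\Rad\cap\Sa$ such that
\begin{equation*}
X(w)\preceq\left(A(u)+S\beta^{\frac2p},\ B(u),\ C(u)+\beta\right).
\end{equation*}
\end{lemma}
\begin{proof}
Put $K=B(u)/M(u)$. The proof has three steps.

\vskip0.06in

{\bf Step 1.}\quad It suffices to find $v\in\Rad$ with $v\geq u$ and
\begin{equation}\label{goal}
A(v)\leq A(u)+S\beta^{\frac2p},\qquad B(v)\geq KM(v),\qquad C(v)\geq C(u)+\beta.
\end{equation}
Given such a $v$, let $w(x)=\ell^{\frac{N-2}2}v(\ell x)$ with $\ell^2=M(v)/a$. This dilation preserves $A$ and $C$. It gives $M(w)=a$ and
\begin{equation*}
B(w)=\left(\frac a{M(v)}\right)^{1-\theta}B(v)\geq Ka^{1-\theta}M(v)^\theta\geq KM(u)=B(u).
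\end{equation*}
If $\beta=0$, then $v=u$ satisfies \eqref{goal}. So let $\beta>0$.

\vskip0.06in

{\bf Step 2.}\quad We exchange the values of $u$ and a bubble.

Let $b=K^{\frac1{q-2}}$. Since $\int_{\bbr^N}u^2(u^{q-2}-K)\,dx=0$ and $u\neq0$, the set $\{u\geq b\}$ has positive measure. As $u\in\Rad$, there is $R>0$ such that $u\geq b$ on $\{|x|<2R\}$. Let $U$ be the positive multiple of $(1+|x|^2)^{-\frac{N-2}2}$ with $C(U)=\beta$, and let $U_\ve(x)=\ve^{-\frac{N-2}2}U(x/\ve)$. By $(F_1)$,
\begin{equation*}
C(U_\ve)=\beta,\qquad A(U_\ve)=S\beta^{\frac2p}.
\end{equation*}
Take $\ve$ so small that $U_\ve<b$ on $\{|x|\geq R\}$, and define
\begin{equation*}
(y,z)=\begin{cases}\left(\max\{u,U_\ve\},\ \min\{u,U_\ve\}\right)&\text{if }|x|<2R,\\
(u,\ U_\ve)&\text{if }|x|>R.\end{cases}
\end{equation*}
The two formulas agree on $\{R<|x|<2R\}$. Hence $y\in\Rad$, $y\geq u$ and $0<z\in D^{1,2}(\bbr^N)$. On the set $E=\{y>u\}\subset\{|x|\leq R\}$ we have $(y,z)=(U_\ve,u)$, and elsewhere $(y,z)=(u,U_\ve)$. The same holds a.e.\ for the gradients. Thus
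\begin{equation*}
A(y)+A(z)=A(u)+S\beta^{\frac2p},\qquad C(y)+C(z)=C(u)+\beta.
\end{equation*}
Put $\delta=C(z)>0$. Applying $(F_1)$ to $z$, we obtain
\begin{equation}\label{gain}
A(y)\leq A(u)+S\beta^{\frac2p}-S\delta^{\frac2p},\qquad C(y)=C(u)+\beta-\delta.
\end{equation}
On $E$ we have $y>u\geq b$, so $y^q-u^q\geq u^{q-2}(y^2-u^2)\geq K(y^2-u^2)$. Integrating this and using $B(u)=KM(u)$, we get
\begin{equation}\label{ratio}
B(y)\geq KM(y).
\end{equation}

\vskip0.06in

{\bf Step 3.}\quad The gain of order $\delta^{\frac2p}$ in \eqref{gain} pays for the loss $\delta$.

We have
\begin{equation*}
\delta\leq\int_{\bbr^N}\min\{u,U_\ve\}^p\,dx+\int_{|x|>R/\ve}U^p\,dx\to0\quad\text{as }\ve\to0,
\end{equation*}
where the first integral tends to zero by dominated convergence, because $U_\ve\to0$ a.e. Let $v=ky$, with $k>1$ chosen so that $C(v)=C(u)+\beta$. Then $v\geq u$, and \eqref{ratio} gives $B(v)\geq KM(v)$ because $q>2$. By \eqref{gain}, $k=1+O(\delta)$ and
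\begin{equation*}
A(v)=k^2A(y)\leq A(u)+S\beta^{\frac2p}-S\delta^{\frac2p}+O(\delta).
\end{equation*}
Since $\frac2p<1$, \eqref{goal} holds for small $\ve$.
\end{proof}

\vskip0.12in

\noindent\textbf{Proof of Proposition~\ref{propcomp}:}\quad
By $(F_2)$ and $(F_3)$, along a subsequence, $u_n^*$ converges to some $u\in\Rad$ weakly in $H^1(\bbr^N)$, strongly in $L^q(\bbr^N)$ and a.e. Then $B(u)=B>0$, and so $0<M(u)\leq a$. By $(F_4)$, $C(u_n^*-u)\to\beta:=C-C(u)\geq0$. Weak convergence and $(F_1)$ now give
\begin{equation*}
A\geq\limsup_{n\to\infty}A(u_n^*)=A(u)+\limsup_{n\to\infty}A(u_n^*-u)\geq A(u)+S\beta^{\frac2p}.
\end{equation*}
The function $w$ of Lemma~\ref{lemswap} therefore satisfies $X(w)\preceq(A,B,C)$.
\hfill$\Box$

\vskip0.12in

\noindent\textbf{Proof of Corollary~\ref{cor}:}\quad
Let $u_n\in\Sa$ and $\Lambda(u_n)\to\mu_a^*$. Since $\Lambda((u)_s)=\Lambda(u)$, we may assume that $A(u_n)=1$. By \eqref{GN}, $B(u_n)$ and $C(u_n)$ are bounded above. As $\Lambda(u_n)$ is bounded, \eqref{Lambda} shows that they are also bounded away from zero. Along a subsequence, $X(u_n)\to X\in(0,\infty)^3$. Proposition~\ref{propcomp} gives $w\in\Sa$ with $X(w)\preceq X$, and then $\Lambda(w)\leq\Lambda(X)=\mu_a^*$.
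\hfill$\Box$

\section{The existence of solutions of \texorpdfstring{\eqref{eq} for $\mu\leq\mu_a^*$}{(1.1) up to the extremal value}}
Throughout this section $0<\mu\leq\mu_a^*$, and the two signs are treated together.

\subsection{The existence of minimizers}
To apply Proposition~\ref{propcomp}, we must rule out $B=0$. For the minus sign this requires the following bound.
\begin{lemma}\label{lemlevel}
We have $c^-<\frac1NS^{\frac N2}$.
\end{lemma}
\begin{proof}
Take any $u\in\Rad\cap\Sa$, dilated so that $t^+(u)=1$. Then $\Phi_u<0$ on $(0,1]$. Choose $\beta$ so large that $A(u)+S\beta^{\frac2p}\leq\beta$, and let $w$ be given by Lemma~\ref{lemswap}. Then $A(w)\leq C(w)$, so $\Phi_w'<0$ on $[1,\infty)$ and $t:=t^-(w)<1$. Hence
\begin{equation*}
c^-\leq\Phi_w(t)\leq\Phi_u(t)+\frac S2\beta^{\frac2p}t^2-\frac\beta pt^p<\max_{r\geq0}\left(\frac S2r^2-\frac{r^p}p\right)=\frac1NS^{\frac N2}.\qedhere
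\end{equation*}
\end{proof}

\begin{proposition}\label{propmin}
For each sign, there is $u\in\Rad\cap\Sa$ with $t^\pm(u)=1$ and $J^\pm(u)=c^\pm$.
\end{proposition}
\begin{proof}
By \eqref{cpm}, there are $u_n\in\Po^\pm\cup\Po^0$ with $J^\pm(u_n)=\Psi_\mu(u_n)\to c^\pm$. Since $u_n\in\Po$,
\begin{equation}\label{energy}
\Psi_\mu(u_n)=\frac1NA(u_n)-\frac{\mu(1-\theta)}qB(u_n).
\end{equation}
By \eqref{GN} and $\sigma<2$, the sequence $X(u_n)$ is bounded. We may assume that it converges to some $X=(A,B,C)$.

Suppose that $B=0$. Then $A=C$ because $u_n\in\Po$, and $c^\pm=A/N\geq0$ by \eqref{energy}. For the plus sign this contradicts \eqref{cpm}. For the minus sign we have $\kappa A(u_n)\leq C(u_n)\leq(A(u_n)/S)^{\frac p2}$, so $A>0$. Then $A=C\leq(A/S)^{\frac p2}$ forces $A\geq S^{\frac N2}$, which contradicts Lemma~\ref{lemlevel}.

Thus $B>0$. By \eqref{GN}, $A$ and $C$ are positive too, and $X\in\Omega$ by the continuity of $\Lambda$. Proposition~\ref{propcomp} gives $w\in\Rad\cap\Sa$ with $X(w)\preceq X$. By $(a)$ of Lemma~\ref{lemJ} and the continuity of $J^\pm$,
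\begin{equation*}
c^\pm\leq J^\pm(w)\leq J^\pm(X)=\lim_{n\to\infty}J^\pm(u_n)=c^\pm.
\end{equation*}
We take $u=(w)_{t^\pm(w)}$.
\end{proof}

\subsection{The existence of ground-state and mountain-pass solutions}
It remains to show that these minimizers solve the equation and avoid $\Po^0$.
\begin{proposition}\label{propsol}
Let $u$ be as in Proposition~\ref{propmin}. Then $u$ solves \eqref{eq} for some $\lambda<0$, it is positive and strictly decreasing in $|x|$, and $u\in\Po^\pm$.
\end{proposition}
\begin{proof}
We prove the three assertions in turn.

\vskip0.06in

{\bf Step 1.}\quad The function $u$ solves \eqref{eq} with $\lambda<0$.

Let $\varphi\in H^1(\bbr^N)$ be real valued with $\int_{\bbr^N}u\varphi\,dx=0$. The curve $u_\ve=\sqrt a\,(u+\ve\varphi)/\|u+\ve\varphi\|_2$ lies in $\Sa$ and has velocity $\varphi$ at $\ve=0$. In particular, $X(u_\ve)=X(u)+O(|\ve|)$. By the minimality of $u$ and $(b)$ of Lemma~\ref{lemJ} with $t=1$,
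\begin{equation*}
0\leq J^\pm(u_\ve)-J^\pm(u)=\Psi_\mu(u_\ve)-\Psi_\mu(u)+o(|\ve|)=\ve\Psi_\mu'(u)\varphi+o(|\ve|).
\end{equation*}
Since $\ve$ can have either sign, $\Psi_\mu'(u)\varphi=0$. Hence there is $\lambda\in\bbr$ with
\begin{equation}\label{EL1}
-\Delta u=\lambda u+\mu u^{q-1}+u^{p-1}.
\end{equation}
We test \eqref{EL1} with $u$ and use $u\in\Po$ and $\gamma_q<1$. This gives $\lambda a=-\mu(1-\gamma_q)B(u)<0$.

\vskip0.06in

{\bf Step 2.}\quad The function $u$ is strictly decreasing and positive.

As a function of $r=|x|>0$, $u$ is continuous. By \eqref{EL1}, it is then a $C^2$ solution of $u''+\frac{N-1}ru'+f(u)=0$, where $f(t)=\lambda t+\mu|t|^{q-2}t+|t|^{p-2}t$ is of class $C^1$. If $u$ were constant on an interval, uniqueness for this ordinary differential equation would make it constant on $(0,\infty)$, which is impossible in $\Sa$. Since $u\in\Rad$, it is strictly decreasing, and hence positive.

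\vskip0.06in

{\bf Step 3.}\quad We have $u\notin\Po^0$.

Suppose that $u\in\Po^0$. Then
\begin{equation}\label{degenerate}
C(u)=\kappa A(u),\qquad\mu\gamma_qB(u)=(1-\kappa)A(u).
\end{equation}
By \eqref{Lambda}, $\Lambda(u)=\mu\leq\mu_a^*$, so $u$ minimizes $\Lambda$ on $\Sa$. By \eqref{Lambda} and \eqref{degenerate},
\begin{equation*}
(1-\kappa)A(u)\,(\log\Lambda)'(u)=A'(u)-\mu\gamma_qB'(u)-C'(u).
\end{equation*}
Hence there is $\lambda'\in\bbr$ with
\begin{equation*}
-2\Delta u=\lambda'u+\mu\sigma u^{q-1}+pu^{p-1}.
\end{equation*}
Subtracting twice \eqref{EL1}, we obtain
\begin{equation*}
(p-2)u^{p-1}-\mu(2-\sigma)u^{q-1}+(\lambda'-2\lambda)u=0\quad\text{in }\bbr^N\setminus\{0\}.
\end{equation*}
By Step 2, the values of $u$ fill an interval. On that interval the powers $t^{p-1}$, $t^{q-1}$ and $t$ are linearly independent, while $p-2\neq0$. This is a contradiction. Since $t^\pm(u)=1$, we conclude that $u\in\Po^\pm$.
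\end{proof}

\vskip0.12in

\noindent\textbf{Proof of Theorem~\ref{thm}:}\quad
Let $u_{a,\mu,\pm}$ be the minimizers of Proposition~\ref{propmin}. By Proposition~\ref{propsol}, they are positive, radial, strictly decreasing solutions of \eqref{eq} with negative multipliers. They lie in the disjoint sets $\Po^\pm$, so they are distinct. By \eqref{cpm},
\begin{equation*}
c^\pm\leq m^\pm(a,\mu)\leq\Psi_\mu(u_{a,\mu,\pm})=c^\pm,\qquad\inf_{\Po}\Psi_\mu=\min\{c^+,c^-\}=c^+.
\end{equation*}
These are the required energy identities.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Aubin} T. Aubin, Probl\`emes isop\'erim\'etriques et espaces de Sobolev, {\it J. Differential Geom.}, {\bf 11} (1976), 573--598.

\bibitem{BS} T. Bartsch, N. Soave, A natural constraint approach to normalized solutions of nonlinear Schr\"odinger equations and systems, {\it J. Funct. Anal.}, {\bf 272} (2017), 4998--5037.

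\bibitem{BM} B. Bieganowski, J. Mederski, Normalized ground states of the nonlinear Schr\"odinger equation with at least mass critical growth, {\it J. Funct. Anal.}, {\bf 280} (2021), 108989.

\bibitem{BL} H. Brezis, E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, {\it Proc. Amer. Math. Soc.}, {\bf 88} (1983), 486--490.

\bibitem{BN} H. Brezis, L. Nirenberg, A minimization problem with critical exponent and nonzero data, in {\it Symmetry in Nature}, Scuola Normale Superiore, Pisa, 1989, 129--140.

\bibitem{CT} S. Chen, X. Tang, New approaches for Schr\"odinger equations with prescribed mass: The Sobolev subcritical case and the Sobolev critical case with mixed dispersion, arXiv:2210.14503.

\bibitem{Ilyasov} Y. Il'yasov, On extreme values of Nehari manifold method via nonlinear Rayleigh's quotient, {\it Topol. Methods Nonlinear Anal.}, {\bf 49} (2017), 683--714.

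\bibitem{Jeanjean} L. Jeanjean, Existence of solutions with prescribed norm for semilinear elliptic equations, {\it Nonlinear Anal.}, {\bf 28} (1997), 1633--1659.

\bibitem{JJLV} L. Jeanjean, J. Jendrej, T. T. Le, N. Visciglia, Orbital stability of ground states for a Sobolev critical Schr\"odinger equation, {\it J. Math. Pures Appl.}, {\bf 164} (2022), 158--179.

\bibitem{JL} L. Jeanjean, T. T. Le, Multiple normalized solutions for a Sobolev critical Schr\"odinger equation, {\it Math. Ann.}, {\bf 384} (2022), 101--134.

\bibitem{LL} E. Lieb, M. Loss, {\it Analysis}, second edition, American Mathematical Society, Providence, 2001.

\bibitem{LW} T. Liu, Y. Wu, Extremal values of $L^2$-Pohozaev manifolds and their applications, arXiv:2412.00633.

\bibitem{Shibata} M. Shibata, A new rearrangement inequality and its application for $L^2$-constraint minimizing problems, {\it Math. Z.}, {\bf 287} (2017), 341--359.

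\bibitem{Soave1} N. Soave, Normalized ground states for the NLS equation with combined nonlinearities, {\it J. Differential Equations}, {\bf 269} (2020), 6941--6987.

\bibitem{Soave2} N. Soave, Normalized ground states for the NLS equation with combined nonlinearities: the Sobolev critical case, {\it J. Funct. Anal.}, {\bf 279} (2020), 108610.

\bibitem{Strauss} W. A. Strauss, Existence of solitary waves in higher dimensions, {\it Comm. Math. Phys.}, {\bf 55} (1977), 149--162.

\bibitem{Talenti} G. Talenti, Best constant in Sobolev inequality, {\it Ann. Mat. Pura Appl.}, {\bf 110} (1976), 353--372.

\bibitem{TVZ} T. Tao, M. Visan, X. Zhang, The nonlinear Schr\"odinger equation with combined power-type nonlinearities, {\it Comm. Partial Differential Equations}, {\bf 32} (2007), 1281--1343.

\bibitem{Tarantello} G. Tarantello, On nonhomogeneous elliptic equations involving critical Sobolev exponent, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, {\bf 9} (1992), 281--304.

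\bibitem{WW1} J. Wei, Y. Wu, Normalized solutions for Schr\"odinger equations with critical Sobolev exponent and mixed nonlinearities, {\it J. Funct. Anal.}, {\bf 283} (2022), 109574.

\bibitem{WW2} J. Wei, Y. Wu, On some nonlinear Schr\"odinger equations in $\bbr^N$, {\it Proc. Roy. Soc. Edinburgh Sect. A}, {\bf 153} (2023), 1503--1528.

\end{thebibliography}

\end{document}
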